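\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem*{informal}{Theorem}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\Ckt}{\mathsf{Circuit}}
\newcommand{\BPE}{\mathsf{BPE}}
\newcommand{\one}{\mathbf{1}}

\title{Learning Speedups by Table Lookup and Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the Speedup Lemma of Oliveira and Santhanam. Let $\C$ be a typical circuit class, and consider learning with membership queries under the uniform distribution.

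\medskip\noindent\textbf{Learning Speedups.} A weak learner for $\C[\poly(n)]$ with running time $2^n/n^{\omega(1)}$ yields high-accuracy learners with running time $O(2^{n^\varepsilon})$ for all $\varepsilon>0$. If the weak learner handles circuits of size $2^{n^{\Omega(1)}}$, the running time becomes quasi-polynomial.

\medskip\noindent\textbf{Amplification by Voting.} The original proof rests on a uniform direct product theorem, Goldreich--Levin decoding, von Neumann's extractor, and explicit designs computable in $\AC[p]$. We replace the first three by one majority vote, analysed with the Cauchy--Schwarz inequality, and the last by random lookup tables. The argument is the same for every modulus.
\end{abstract}

\section{Introduction}

Why should a learning algorithm that barely improves on brute force lead to one that is far faster and far more accurate? That it does is the central result of Oliveira and Santhanam \cite{OS}. Call a learner \emph{non-trivial} if it runs in time $2^n/n^{\omega(1)}$ and its hypothesis agrees with the target on a $1/2+1/\poly(n)$ fraction of the inputs. Call it \emph{strong} if its error can be made any inverse polynomial.

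\begin{informal}[Speedup Lemma \cite{OS}, Informal Version]
In a typical circuit class, non-trivial learning of polynomial-size circuits is equivalent to strong learning of them in sub-exponential time. Non-trivial learning of sub-exponential-size circuits is equivalent to strong learning of polynomial-size circuits in quasi-polynomial time.
\end{informal}

The proof in \cite{OS} turns the learner into a test that distinguishes easy functions from random ones. It then invokes the main technical theorem of Carmosino, Impagliazzo, Kabanets and Kolokolova \cite{CIKK}, where most of the difficulty lies. That theorem is proved by implementing Nisan--Wigderson designs in $\AC[p]$, running a hybrid argument, and composing the Goldreich--Levin decoder \cite{GL} with the direct product decoder of \cite{IJKW}. For odd $p$, a further layer based on von Neumann's extractor converts field elements into nearly unbiased bits. We give a direct proof that uses neither this theorem nor any of these decoders.

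\subsection{Summary of Results}

\noindent\textbf{The Speedup Lemma.} Theorem~\ref{t:speedup} is the full statement of \cite[Lemma 7]{OS}. It covers uniform algorithms with adaptive queries, both parameter regimes, and all typical classes. The reduction uses only the inequalities of Markov, Hoeffding and Cauchy--Schwarz. As in \cite{OS}, the class $\AC$ needs no reduction, because it is learnable unconditionally \cite{LMN}.

\medskip\noindent\textbf{Consequences.} The same reduction turns distinguishers into learners (Corollary~\ref{c:dist}). This is the step through which \cite{CIKK} enters the equivalences between learning models and the learning--pseudorandomness dichotomy in \cite{OS}. For completeness, we also derive that non-trivial learners imply lower bounds for $\BPE$ (Theorem~\ref{t:lb}). The deductions of these two consequences are standard.

\subsection{Related Work}

\subsubsection{Proofs of Learning Speedups}

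The recent survey \cite[Section 5.4]{GNO} follows the original route through natural properties. The closest earlier work is by Pich \cite{Pich}, who gave two other proofs for general circuits and non-uniform learners. The first applies the learner directly to a Nisan--Wigderson generator, as we do, but assumes that it uses random examples. The second allows membership queries and goes through interactive witnessing of lower bounds. For high accuracy, Pich appeals to the amplification lemma of \cite{CIKK}. Our main simplification concerns that step.

\subsubsection{Hardness Amplification}

Boneh and Lipton \cite{BL} boost uniform-distribution learners by taking the XOR of $\poly(1/\gamma)$ copies of the target, where $\gamma$ is the advantage. This would be circular here, since $\gamma$ may deteriorate as the circuit grows. A logarithmic dependence on $1/\gamma$ is achieved by Levin's proof of the XOR Lemma \cite{Levin} and by the decoder of \cite{IJKW}, which Prairie and Tan \cite{PT} recently applied to boosting. However, XOR is unavailable in $\AC[p]$ for odd $p$. Shimizu and Yasunaga \cite{SY} amplify hardness with sums over $\mathbb{F}_p$, obtaining a field-valued function. A weak learner has to be applied to a nearly balanced \emph{Boolean} function, and our Lemma~\ref{l:vote} decodes from such a function in one step.

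\subsection{Main Techniques}

\noindent\textbf{Prediction.} A non-trivial learner on $\ell$ variables almost never queries a given random point. It therefore predicts a hidden entry of a truth table from the other entries (Lemma~\ref{l:predict}). No circuit counting or hybrid argument is needed.

\medskip\noindent\textbf{Table Lookup.} To weakly learn a function $F$ of many variables, we give the predictor the function $F\circ X$, where $X$ stretches $\ell$ bits using small random hash tables (Lemma~\ref{l:lookup}). This is the reconstruction of Nisan and Wigderson \cite{NW}, with overlaps measured as in the weak designs of \cite{RRV}. One expectation takes the place of the design construction.

\medskip\noindent\textbf{Voting.} We take $F$ to be a nearly balanced bit of the sum $\sum_i f(x_i)\alpha_i$, with random coefficients $\alpha_i$ in a finite abelian group. To guess $f(x)$, place $x$ at position $j$ of a random tuple, and draw a second tuple with the same first $j-1$ entries. All labels other than $f(x)$ are known. If exactly one value of $f(x)$ would make the two sums equal, vote for that value when the weak hypotheses agree on the two tuples, and against it when they disagree. For some $j$, the majority of such votes is correct on almost all $x$ (Lemma~\ref{l:vote}).

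Random coefficients are used in a related way in \cite{GL,IN}, and our choice of $j$ is a second-moment version of Levin's isolation argument \cite{Levin}. To our knowledge, the vote and its analysis are new.

\section{Preliminaries and Notation}

Random choices are uniform and independent unless stated otherwise, and logarithms are in base two. Algorithms may sample from $\Z_m$, since fair bits simulate this with exponentially small error. The target $f$ takes values in $\bits$. The auxiliary Boolean functions $g$ and $F$ are written with values in $\{\pm1\}$.

\subsection{Circuit Classes}

Following \cite{OS}, the \emph{typical} classes are $\AC$, $\AC[p]$, $\mathsf{ACC}^0$, $\mathsf{TC}^0$, $\mathsf{NC}^1$, $\mathsf{Formula}$ and $\Ckt$. We write $\C[s]$ for the functions computed by $\C$-circuits with at most $s$ wires (and depth at most $\log s$, for $\mathsf{NC}^1$). A statement about $\C[\poly(n)]$ is asserted for each polynomial size bound. A statement about a constant-depth class is asserted for each depth and, for $\mathsf{ACC}^0$, each modulus. Algorithms and constants may depend on these choices.

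For typical $\C\neq\AC$ we fix a modulus $m\geq2$. It is that of the modular gates for $\AC[p]$ and $\mathsf{ACC}^0$, and $m=2$ otherwise. Then $\C$ simulates constant-depth circuits of AND, OR, NOT and $\mathrm{MOD}_m$ gates with polynomial overhead. Composing a constant number of layers of $\C$-circuits also has polynomial overhead.

\subsection{Learners and Predictors}

\begin{definition}[Learners]
A learner with error $\delta$ for $\C[s]$ is a randomized algorithm with oracle access to an $n$-variable function $f$. For all large $n$ and all $f\in\C[s(n)]$, with probability at least $1-1/n$ it outputs a Boolean circuit $h$ with $\Pr_x[h(x)\neq f(x)]\leq\delta$. Its time bound must hold for every oracle.

It is \emph{non-trivial} if $\delta\leq 1/2-n^{-k}$ for some constant $k$ and it runs in time $2^n/n^{\omega(1)}$. A class has \emph{strong learners} in time $T$ if for every $k$ it has a learner with error $n^{-k}$ running in time $T$.
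\end{definition}

\begin{definition}[Predictors]
A predictor for a set of functions $g\colon\bits^\ell\to\{\pm1\}$ is a randomized algorithm $B$ that always halts in time $2^{O(\ell)}$ with output in $\{-1,0,1\}$, such that every $g$ in the set satisfies
\[
\E_{w,B}\Big[B\big(w,(g(u))_{u\neq w}\big)\cdot g(w)\Big]\;\geq\;4^{-\ell}.
\]
\end{definition}

\begin{fact}[Hoeffding's Inequality]
The average of $R$ independent random variables in $[-1,1]$ falls below its expectation by $\eta$ or more with probability at most $\exp(-R\eta^2/2)$. The same bound holds for exceeding it.
\end{fact}

\begin{fact}[Learning $\AC$ \cite{LMN}]\label{f:lmn}
$\AC[\poly(n)]$ has strong learners in time $2^{(\log n)^{O(1)}}$.
\end{fact}

\section{Learning Speedups}

\subsection{Weak Learning by Table Lookup}

\begin{lemma}[Non-trivial learners are predictors]\label{l:predict}
If $\C[s]$ has a non-trivial learner, then for all large $\ell$ the $\ell$-variable functions in $\C[s(\ell)]$ have a predictor.
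\end{lemma}

\begin{proof}
Let the learner have error $1/2-\ell^{-k}$ and running time $T$. Run it on $g$ to obtain a $\pm1$-valued hypothesis $h$, taking $h=1$ if the output is malformed. Pick a random point $u$ and output $h(w)h(u)g(u)$. With $\rho=\E_u[h(u)g(u)]$, the expected product of this output with $g(w)$ is
\[
\E[\rho^2]\;\geq\;(1-1/\ell)\cdot4\ell^{-2k}.
\]
The predictor follows this procedure, but stops and outputs $0$ if it needs to read $g(w)$. The procedure reads at most $T+1$ points, chosen independently of $w$. The loss is thus at most $(T+1)/2^\ell=\ell^{-\omega(1)}$, which leaves at least $\ell^{-2k}\geq4^{-\ell}$.
\end{proof}

Given $N\geq2$, let $r$ be least with $m^r\geq N$. A \emph{lookup map} $X\colon\bits^\ell\to\bits^N$ is specified by matrices $A_1,\dots,A_N\in\Z_m^{r\times\ell}$ and tables $Z_1,\dots,Z_N\colon\Z_m^r\to\bits$, through
\[
X(u)=\big(Z_1(A_1u),\dots,Z_N(A_Nu)\big).
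\]

\begin{lemma}[Weak learners from predictors]\label{l:lookup}
Let $F\colon\bits^N\to\{\pm1\}$, and let $B$ be a predictor for $\{F\circ X: X\text{ a lookup map}\}$. Using $B$ and queries to $F$, we can sample in time $2^{O(\ell)}\poly(N)$ a circuit $H\colon\bits^N\to\{-1,0,1\}$ with
\[
\E_{H,z}[H(z)F(z)]\;\geq\;4^{-\ell}/2.
\]
\end{lemma}

\begin{proof}
Choose the matrices, the tables, a point $w$, and the coins of $B$ at random. For $z\in\bits^N$, let $X^z$ be the lookup map obtained by overwriting each entry $Z_i(A_iw)$ with $z_i$. Thus $X^z(w)=z$. Set
\[
H(z)=B\big(w,(F(X^z(u)))_{u\neq w}\big).
\]
For random $z$, the overwritten tables are still uniform and independent of the matrices and of $w$. Hence $X^z$ is independent of $w$, and the guarantee on $B$ gives $\E[H(z)F(z)]\geq4^{-\ell}$.

It remains to compute $H$ without an oracle. The point $X^z(u)$ depends only on the bits of $z$ indexed by $I_u=\{i:A_iu=A_iw\}$. So we can tabulate in advance all values of $F$ that $H$ will ever need, using $Q=\sum_{u\neq w}2^{|I_u|}$ queries. For $u\neq w$, some coordinate of $u-w$ is $\pm1$, so the vectors $A_i(u-w)$ are uniform and independent. Therefore
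\[
\E[Q]\;\leq\;2^\ell(1+m^{-r})^N\;<\;3\cdot2^\ell.
\]
If $Q>6\cdot8^\ell$, output the zero function. By Markov's inequality this costs at most $4^{-\ell}/2$. Otherwise, output the circuit that looks up the tabulated values and simulates $B$.
\end{proof}

\subsection{Strong Learning by Voting}

Let $G=\Z_m^{2\ell+2}$ and $M=|G|$, so that $4^{-\ell}/2\geq2/M$. Let $\beta\colon G\to\{\pm1\}$ equal $1$ on the lexicographically first $\lfloor M/2\rfloor$ elements and $-1$ on the rest. Given $0<\delta<1$, put $t=\lceil96(\log M)/\delta\rceil$. For $f\colon\bits^n\to\bits$ and $\alpha\in G^t$, define
\[
F_\alpha(x_1,\dots,x_t)=\beta\big(f(x_1)\alpha_1+\dots+f(x_t)\alpha_t\big).
\]

\begin{lemma}[Strong learners from weak learners]\label{l:vote}
Suppose that an oracle algorithm runs in time $\tau$ and, for every $\alpha$, given oracle $F_\alpha$ it samples a $\{-1,0,1\}$-valued circuit $H$ with $\E_{H,z}[H(z)F_\alpha(z)]\geq2/M$. Using this algorithm and queries to $f$, we can learn $f$ to error $\delta$ in time $\poly(n,M,\tau,1/\delta)$, with failure probability $O(2^{-n})$.
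\end{lemma}

\begin{proof}
For a tuple $y=((x_1,\alpha_1),\dots,(x_t,\alpha_t))\in(\bits^n\times G)^t$, write $S(y)=\sum_if(x_i)\alpha_i$.

\medskip\noindent\textbf{The algorithm.} A \emph{vote at position $j$} is sampled as follows. Draw two random tuples $y,y'$ that share their first $j-1$ pairs and are otherwise independent. Run the given algorithm independently on $F_\alpha$ and $F_{\alpha'}$ to obtain $H$ and $H'$. Query $f$ to compute $\Delta=S(y')-\sum_{i\neq j}f(x_i)\alpha_i$. The vote is the circuit
\[
V(x)=H(x_1,\dots,x_{j-1},x,x_{j+1},\dots,x_t)\cdot H'(x'_1,\dots,x'_t)\cdot\big(\one[\Delta=\alpha_j]-\one[\Delta=0]\big).
\]
For each $j\in\{1,\dots,t\}$, sample $16nM^6$ votes, and let $h_j(x)$ be $1$ if their sum at $x$ is positive and $0$ otherwise. Output the $h_j$ that makes the fewest mistakes on $O((n+\log t)/\delta^2)$ fresh random examples. The running time is as claimed.

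\medskip\noindent\textbf{Choosing a position.} For $\sigma\in G$, let $v_\sigma\in\mathbb{R}^G$ be the indicator vector of $\sigma$ with $1/M$ subtracted from every coordinate. Its coordinates sum to zero, and
\[
\langle v_\sigma,v_{\sigma'}\rangle=\one[\sigma=\sigma']-1/M.
\]
Let $\pi(y)\in[-1,1]$ be the expectation of $H(x_1,\dots,x_t)$ over a run on $F_\alpha$. Put $W(y)=\pi(y)\,v_{S(y)}$. Let $W_j$ be the expectation of $W(y)$ given the first $j$ pairs of $y$, and let $e_j=\E\|W_j\|^2$.

Clearly $e_t\leq1$. The hypothesis and $|\sum_\sigma\beta(\sigma)|\leq1$ give $\langle W_0,\beta\rangle\geq2/M-1/M$. Since $\|\beta\|^2=M$, it follows that $e_0\geq M^{-3}$. The increment $W_j-W_{j-1}$ has mean zero given the first $j-1$ pairs, so $e_j-e_{j-1}=\E\|W_j-W_{j-1}\|^2\geq0$. As $(1+\delta/32)^t\geq M^3$, some $j$ satisfies $e_j\leq(1+\delta/32)\,e_{j-1}$.

Fix this $j$ and put $D=W_j-W_{j-1}$, so that $\E\|D\|^2\leq\delta e_{j-1}/32$. Call $x$ \emph{good} if
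\[
\E\big[\|D\|^2\;\big|\;x_j=x\big]\;\leq\;e_{j-1}/16.
\]
By Markov's inequality, all but a $\delta/2$ fraction of the inputs are good.

\medskip\noindent\textbf{The bias of a vote.} Fix a good $x$ and let $b=2f(x)-1$. The vote does not use $x_j$, so we may condition on $x_j=x$, and we do so in all expectations below. This does not change the distribution of $W_{j-1}$. Let $U$ be the permutation of the coordinates of $\mathbb{R}^G$ with $Uv_\sigma=v_{\sigma-b\alpha_j}$. Since $\Delta=S(y')-S(y)+f(x)\alpha_j$, for either value of $f(x)$ we have
\begin{align*}
b\cdot\big(\one[\Delta=\alpha_j]-\one[\Delta=0]\big)
&=\one[S(y')=S(y)]-\one[S(y')=S(y)-b\alpha_j]\\
&=\big\langle(I-U)v_{S(y)},\,v_{S(y')}\big\rangle.
\end{align*}
Averaging over $H$ and $H'$ gives $b\E[V(x)]=\E\langle(I-U)W(y),W(y')\rangle$. Given the first $j$ pairs of $y$, the map $U$ is fixed, and $W(y)$ and $W(y')$ are independent with means $W_j$ and $W_{j-1}$. Writing $W_j=W_{j-1}+D$, we obtain
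\[
b\E[V(x)]\;=\;e_{j-1}\;-\;\E\langle UW_{j-1},W_{j-1}\rangle\;+\;\E\langle(I-U)D,W_{j-1}\rangle.
\]
The middle term vanishes, because $U$ is a uniformly random translation independent of $W_{j-1}$, whose coordinates sum to zero. By Cauchy--Schwarz, the last term has absolute value at most $2\sqrt{e_{j-1}/16}\,\sqrt{e_{j-1}}=e_{j-1}/2$. Hence
\[
b\E[V(x)]\;\geq\;e_{j-1}/2\;\geq\;1/(2M^3).
\]

By Hoeffding's inequality, $h_j(x)\neq f(x)$ with probability at most $\exp(-2n)$. So except with probability $2^{-n}$, the circuit $h_j$ is correct on every good input and has error at most $\delta/2$. Except with probability $2^{-n}$, the final sample estimates the errors of all $t$ candidates to within $\delta/4$. The output then has error at most $\delta$.
\end{proof}

\subsection{The Speedup Lemma}

\begin{lemma}[Faster learners from predictors]\label{l:fast}
For every typical $\C\neq\AC$ there is a constant $c$ with the following property. Let $2\leq\ell\leq n\leq s$ and $0<\delta<1$. Given a predictor for $\ell$-variable $\C$-circuits of size $(s/\delta)^c$, we can learn $n$-variable $\C$-circuits of size $s$ to error $\delta$ in time $2^{O(\ell)}\poly(n/\delta)$, with failure probability $O(2^{-n})$. For constant-depth classes, learning depth $d$ uses a predictor for depth $d+c$.
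\end{lemma}

\begin{proof}
Use Lemma~\ref{l:lookup}, with $N=nt$ and $t=O(\ell/\delta)$, as the algorithm in Lemma~\ref{l:vote}. We need only check that the predictor covers every function $F_\alpha\circ X$.

A linear congruence modulo $m$ in Boolean variables is tested by one $\mathrm{MOD}_m$ gate with repeated wires and constants. Each bit $Z_i(A_iu)$ is an OR, over at most $mN$ table entries, of ANDs of such congruences in $u$. Likewise, $\beta(\sum_if(x_i)\alpha_i)$ is a lexicographic comparison with a fixed element of $G$. It is therefore an OR of $O(\ell)$ ANDs of congruences in the bits $f(x_i)$. So $F_\alpha\circ X$ consists of $t$ parallel copies of $f$ between two constant-depth circuits of size $\poly(n/\delta)$. It has $\C$-circuits of size $\poly(s/\delta)$, and in a constant-depth class the depth grows by an additive constant.
\end{proof}

The reduction is uniform, and it does not need to know $s$ or $d$.

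\begin{theorem}[Speedup Lemma]\label{t:speedup}
Let $\C$ be a typical circuit class.
\begin{itemize}
\item \emph{(Low end)} $\C[\poly(n)]$ has non-trivial learners if and only if it has strong learners in time $O(2^{n^\varepsilon})$ for every $\varepsilon>0$.
\item \emph{(High end)} $\C[2^{n^\varepsilon}]$ has non-trivial learners for some $\varepsilon>0$ if and only if $\C[\poly(n)]$ has strong learners in time $2^{(\log n)^{O(1)}}$.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with the forward implications. For $\AC$, their conclusions hold by Fact~\ref{f:lmn}. For the other classes, let $s$ and $1/\delta$ be polynomials in $n$. At the low end, assume $\varepsilon<1$ and take $\ell=\lceil n^{\varepsilon/2}\rceil$, so that $(s/\delta)^c\leq\poly(\ell)$. At the high end, take $\ell=\lceil(\log n)^{2/\varepsilon}\rceil$, so that $(s/\delta)^c\leq2^{\ell^\varepsilon}$ for large $n$. (For a constant-depth class, use the $\varepsilon$ provided for depth $d+c$.) In both cases Lemma~\ref{l:predict} supplies the predictor required by Lemma~\ref{l:fast}, and the running time $2^{O(\ell)}\poly(n)$ is as claimed.

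The low-end converse is immediate. The high-end converse follows by padding, as in \cite{OS}. Suppose that circuits of size $n'$ on $n'$ variables can be learned to error $1/n'$ in time $2^{(\log n')^a}$, where $a\geq1$. Put $\varepsilon=1/(3a)$ and $n'=\lceil2^{n^\varepsilon}\rceil$. Given $f\in\C[2^{n^\varepsilon}]$, add $n'-n$ dummy variables, learn the resulting function, and fix the dummy variables of the hypothesis at random. By Markov's inequality, the error exceeds $1/4$ with probability at most $1/n'+4/n'\leq1/n$. The running time is $2^{O(n^{1/3})}$, so this learner is non-trivial.
\end{proof}

\section{Consequences for Distinguishers and Lower Bounds}

\subsection{Learners from Distinguishers}

A \emph{distinguisher} for a class is a randomized oracle algorithm that rejects each function in the class with probability at least $2/3$, and rejects a random function with probability at most $1/3$.

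\begin{corollary}[Faster learners from distinguishers {\cite[Lemma 6]{OS}}]\label{c:dist}
The forward implications of Theorem~\ref{t:speedup} remain true when non-trivial learners are replaced by distinguishers running in time $2^{O(n)}$.
\end{corollary}

\begin{proof}
We replace Lemma~\ref{l:predict} by Yao's hybrid argument \cite{Yao}. Let $p_i$ be the probability of rejecting a truth table whose first $i$ entries come from $g$ and whose other entries are random. If $w$ is the $i$-th point, keep the first $i-1$ entries of $g$ and fill in the rest at random. Output the entry at $w$ if the distinguisher rejects, and $0$ otherwise. The expected product with $g(w)$ is $p_i-p_{i-1}$. Its average over $i$ is at least $2^{-\ell}/3\geq4^{-\ell}$.
\end{proof}

\subsection{Lower Bounds from Non-trivial Learners}

Recall that $\BPE=\mathsf{BPTIME}(2^{O(n)})$. The next deduction is the bootstrapping argument of \cite{IW,FK}, applied to the partial sums of \cite{LFKN} with the self-correction of \cite{BF}. These polynomials take the place of the special $\mathsf{PSPACE}$-complete language used in \cite{OS}. For a route through pseudorandom generators, see \cite{AGGOS}.

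\begin{theorem}[Lower bounds from learning {\cite[Theorems 12 and 15]{OS}}]\label{t:lb}
Let $\C$ be a class closed under projections whose circuits can be simulated by Boolean circuits with polynomial overhead. If $\C[\poly(n)]$ has non-trivial learners, then $\BPE\not\subseteq\C[n^k]$ for every $k$.
\end{theorem}

\begin{proof}
Suppose $\BPE\subseteq\C[n^k]$, so that $\BPE\subseteq\Ckt[n^K]$ for some $K$. Circuit evaluation is in $\BPE$, and fixing the circuit in its input shows that $\Ckt[\poly(n)]\subseteq\C[\poly(n)]$. By the proof of Theorem~\ref{t:speedup}, for every $\varepsilon\in(0,1/2)$ the class $\Ckt[\poly(n)]$ has strong learners in time $O(2^{n^\varepsilon})$ with failure probability $O(2^{-n})$.

\medskip\noindent\textbf{Counting.} Let $\varphi$ be a 3-CNF with $r$ variables and at most $r$ clauses. Find a prime $q\in(2^r,2^{r+1})$ by sampling. Multiplying one cubic polynomial per clause gives a polynomial $P_r$ over $\mathbb{F}_q$, of degree at most $3r$, that agrees with $\varphi$ on $\bits^r$. For $j<r$ and $y\in\mathbb{F}_q^j$, define
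\begin{equation}\label{e:sum}
P_j(y)=P_{j+1}(y,0)+P_{j+1}(y,1).
\end{equation}
Then $P_0$ is the number of satisfying assignments. Represent a field element by any $3r$-bit integer in its residue class. Each of the $r+1$ bits of $P_j$ is now a Boolean function of $3r^2$ variables, some unused. It is computable in time $2^{O(r)}$ given $\varphi$, $q$, $j$ and the bit index. These functions are thus restrictions of a single language in $\BPE$, and have circuits of size a fixed polynomial in $r$.

Suppose we can evaluate $P_{j+1}$ at any point with error probability $2^{-r}$. Learn each bit of $P_j$ to error $r^{-3}$, answering queries by \eqref{e:sum}. To evaluate $P_j(y)$, pick a random $z\in\mathbb{F}_q^j$, run the learned circuits on random representations of $y+\lambda z$ for $\lambda=1,\dots,3r+1$, and interpolate at $\lambda=0$. Each of these inputs is exponentially close to uniform, so the answer is correct with probability $1-O(1/r)$. A majority of $O(r)$ repetitions reduces the error probability to $2^{-r}$.

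This evaluator uses only the newly learned circuits, so the costs of the $r$ stages add up. Starting from $P_r$, we compute $P_0$ in time $2^{O(r^{2\varepsilon})}$. By a union bound, the failure probability is exponentially small.

\medskip\noindent\textbf{Diagonalization.} Circuits of size $n^K$ have descriptions of length $L=\poly(n)$. For large $n$, define a function on the first $L+1$ strings of length $n$ in turn. Each time, choose the minority value among the descriptions consistent with the earlier choices. Choose $0$ in case of a tie and on all other strings. No description survives, so the resulting language is not in $\Ckt[n^K]$.

By the parsimonious Cook--Levin reduction, each choice reduces to counting the satisfying assignments of 3-CNFs of size $\poly(n)$. Adding unused variables brings these formulas into the form above and multiplies the counts by known powers of two. For small enough $\varepsilon$ the language is therefore in $\BPE$, a contradiction.
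\end{proof}

\section{Open Problems and Further Directions}

\noindent\textbf{$\bullet$ Random Examples.} Oliveira and Santhanam ask whether speedups hold without membership queries. Apart from its calls to the weak learner, Lemma~\ref{l:vote} uses only random examples. Can Lemma~\ref{l:lookup} be replaced by a reduction that does the same?

\medskip\noindent\textbf{$\bullet$ Weaker Classes.} Our reduction adds a constant number of layers and uses modular gates. Is there a speedup that preserves the depth of the circuits?

\end{document}
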